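# Tractability and kernelization of ℓ-leaf power modification for arbitrary ℓ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that ℓ-leaf powers are definable in monadic second-order logic for every ℓ. Consequently they can be recognized in time f(ℓ)n², and Closest ℓ-Leaf Power is fixed-parameter tractable, even when ℓ is part of the parameter. We then show that ℓ-Leaf Power Completion has a polynomial kernel for every fixed ℓ. In contrast, Closest ℓ-Leaf Power has no polynomial kernel for any ℓ ≥ 5 unless NP ⊆ coNP/poly.

## 1. Introduction

A graph is an *ℓ-leaf power* if its vertices are the leaves of a tree, and two vertices are adjacent exactly when their distance in the tree is at most ℓ [22]. Given a graph G and a parameter k, **ℓ-Leaf Power Editing**, also called Closest ℓ-Leaf Power, asks whether changing at most k adjacencies turns G into an ℓ-leaf power. **Completion** allows only edge additions, **Edge Deletion** only edge deletions, and **Vertex Deletion** only vertex deletions.

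### Previous results

**Modification.** Dom, Guo, Hüffner and Niedermeier proved fixed-parameter tractability for ℓ = 3 and ℓ = 4 [8, 9]. Bessy, Paul and Perez gave cubic kernels for the three edge problems when ℓ = 3 [2]. Tractability for ℓ ≥ 5 and polynomial kernels for ℓ ≥ 4 remained open. The survey [6] asks whether Editing is fixed-parameter tractable for ℓ = 5. Dumas, Perez, Rocton and Todinca obtained kernels for strictly chordal graphs, a subclass of the 4-leaf powers, and asked about ℓ = 4 [10].

**Recognition.** Lafond recognized ℓ-leaf powers in time n^{g(ℓ)}, where g is a tower function [19]. Eppstein and Havvaei gave an FPT algorithm parameterized by ℓ and the degeneracy [13]. Dupré la Tour, Lafond and Ndiaye proved NP-completeness when ℓ is part of the input, and asked whether recognition is FPT in ℓ alone [11]. Ahn, Eiben, Kwon and Oum raised the question of definability in monadic second-order logic for ℓ ≥ 5 [1].

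### New results

MSO denotes monadic second-order logic with quantification over vertices and vertex sets.

**Theorem 1.** For every ℓ ≥ 3 one can compute an MSO sentence defining the ℓ-leaf powers. Editing, Completion, Edge Deletion and Vertex Deletion are solvable in time f(k,ℓ)n² for a computable function f. In particular, recognition is FPT in ℓ.

**Theorem 2.** For every fixed ℓ ≥ 3, ℓ-Leaf Power Completion has a polynomial kernel.

**Theorem 3.** For every fixed ℓ ≥ 5, ℓ-Leaf Power Editing has no polynomial kernel or polynomial compression unless NP ⊆ coNP/poly.

This settles fixed-parameter tractability for every ℓ. It settles the existence of polynomial kernels for Completion for every ℓ, and for Editing for every ℓ except 4. We do not resolve kernelization of Editing for ℓ = 4, or of the deletion problems for ℓ ≥ 4. The function f is very large, and the degree of the polynomial in Theorem 2 depends on ℓ.

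Theorems 1 and 2 rest on one observation: the depths of the vertices determine a canonical tree, and in a chordal graph these depths are needed only modulo a constant.

## 2. Preliminaries

Put **d = ℓ − 2**. From now on, "leaf power" means ℓ-leaf power.

A *model* of G places its vertices at nodes of a tree, not necessarily injectively, so that distinct vertices are adjacent exactly when their tree distance δ is at most d. A graph is a leaf power if and only if it has a model. In one direction, move each leaf to its neighbour. In the other, attach a new leaf for each vertex and prune unused branches.

Leaf powers are closed under taking induced subgraphs and adding true twins. They are chordal, that is, they have no *hole* (induced cycle of length at least four). We use Dirac's theorem that minimal vertex separators in chordal graphs are cliques.

The *cut-rank* ρ(A) of A ⊆ V(G) is the rank over GF(2) of the adjacency matrix between A and V(G)∖A. If B ⊆ A, then ρ(A∖B) ≤ ρ(A) + ρ(B).

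A *hierarchy* on a vertex set is a rooted binary tree with those vertices as leaves. Its *clusters* are the leaf sets of its rooted subtrees, and its *width* is the largest cut-rank of a cluster. The rank-width of G is the least width of a hierarchy on V(G). The following is a version of the clique-width bound of Gurski and Wanke [17].

**Lemma 2.1.** Leaf powers have rank-width at most d + 1.

*Proof.* Root a model, attach a leaf for each vertex, and refine the tree to a hierarchy. For each cluster, all model paths from the cluster to its complement pass through one node p. A vertex's row in the cut matrix is determined by its distance from p, and is zero if that distance exceeds d. ∎

We use three standard tools.

**(A) Model checking [5, 15].** In time f(r)n² one can find a hierarchy of width at most 2r or conclude that the rank-width exceeds r. An MSO sentence φ can be evaluated on graphs of rank-width at most r in time f(r,φ)n². Both functions are computable.

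**(B) Composition of types [21].** Fix a quantifier rank and finitely many unary predicates. The *type* of a graph, possibly with a bounded number of distinguished vertices, is the set of MSO formulas of that rank that it satisfies. There are finitely many types. Suppose two disjoint graphs with labels from a fixed finite set are combined by adding cross edges according to a rule on labels, and then renaming labels. The type of the result is determined by these rules and the types of the two parts.

**(C) Cross-composition [4].** Partition the instances of an NP-hard language according to a polynomially bounded, polynomial-time computable integer. Suppose that any list of instances from one class can be transformed in polynomial time into one instance of a parameterized problem expressing their OR, with parameter polynomial in the largest instance size. Then that problem has no polynomial kernel or compression unless NP ⊆ coNP/poly.

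## 3. Height functions and the proof of Theorem 1

A *height function* on G is a map h: V(G) → ℤ with |h(x) − h(y)| ≤ d for every edge xy. The *level* of a pair of distinct vertices is

λ(uv) = ⌈(h(u) + h(v) − d)/2⌉.

If h is the depth in a rooted model, then u and v are adjacent exactly when their lowest common ancestor has depth at least λ(uv).

A u–v path is *binding* if all its edges have level at least λ(uv). Let Gʰ be the graph of pairs joined by a binding path. Clearly G ⊆ Gʰ. Every edge xy satisfies λ(xy) ≤ min(h(x),h(y)), so all vertices of a binding u–v path have height at least λ(uv).

The next lemma is analogous to the ultrametric sandwich construction of [14].

**Lemma 3.1.**

(a) For every height function h, the graph Gʰ is a leaf power.

(b) Let H ⊇ G be a leaf power on the same vertex set, and let h be the depth in a rooted model of H. Then h is a height function on G, and Gʰ ⊆ H.

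*Proof.* (a) Choose an integer t₀ smaller than all heights and levels. For t > t₀, let G_t consist of the vertices of height at least t and the edges of level at least t.

Build a tree with one root at height t₀ and one node at height t for each component of G_t. The parent of such a node is the component of G_{t−1} containing it, or the root if t = t₀ + 1. Place v at its component of G_{h(v)}.

If the lowest common ancestor of u and v has height t, then δ(u,v) = h(u) + h(v) − 2t. Thus δ(u,v) ≤ d exactly when u and v lie in one component of G_{λ(uv)}. This is the definition of adjacency in Gʰ.

(b) Adjacent vertices differ in depth by at most d. Consecutive vertices of a binding u–v path have a common ancestor of depth at least λ(uv). Hence so do u and v, and δ(u,v) ≤ d. ∎

Thus G is a leaf power if and only if G = Gʰ for some h. To express this in MSO, we confine binding paths to a bounded range of heights. Call a binding u–v path *flat* if all its vertices have height at most λ(uv) + 3d.

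**Lemma 3.2.** Let G be chordal, and let P be a shortest binding u–v path. Suppose P is not flat, and let x be a vertex of maximum height on P. Then x is an internal vertex of P, and:

(a) its two neighbours y, z on P are nonadjacent, and y–x–z is a flat binding y–z path;

(b) some clique containing x separates u from v in G.

*Proof.* Put t = λ(uv). Both h(u) and h(v) are at least t, and their sum is at most 2t + d. So both are at most t + d. Since h(x) > t + 3d, the vertex x is internal.

All vertices in N[x] have height greater than t + 2d, so every edge between two of them has level at least t. Since P is shortest, y and z are nonadjacent, and x has no other neighbour on P.

The choice of x gives λ(yz) ≤ min(λ(yx), λ(xz)). Also λ(yz) ≥ h(x) − 3d/2. This proves (a).

A minimal y–z separator S contains x and is a clique. It therefore meets P only in x, and so separates u from v. This proves (b). ∎

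Put M = 4d + 1. A *colouring* is a map c: V(G) → ℤ_M, represented by M vertex sets. Depths modulo a constant also underlie the product construction of [13].

Given c and τ ∈ ℤ_M, let a(x) ∈ {0,…,M−1} represent c(x) − τ, and compute levels from a in place of h. Let **ψ(u,v)** be the following statement:

> The vertices u and v are distinct and nonadjacent, and for some τ the pair uv has level 0 and is joined by a path whose vertices satisfy a ≤ 3d and whose edges have nonnegative level.

This is an MSO formula, since it is a finite disjunction of connectivity statements in subgraphs defined by colours.

**Lemma 3.3.** If c is the reduction modulo M of a height function h, then ψ defines exactly the nonadjacent pairs joined by a flat binding path.

*Proof.* For a flat binding path, take τ = λ(uv) mod M.

Conversely, let xy be an edge of a path witnessing ψ. The integers a(x) − a(y) and h(x) − h(y) are congruent modulo M and differ by at most 4d, so they are equal. Hence h − a is constant along the path. This constant is λ(uv), and the path is binding and flat. ∎

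**Proof of Theorem 1.** We claim that G is a leaf power if and only if it is chordal and has a colouring such that

1. the colour difference along each edge has a representative in [−d,d], and
2. no pair satisfies ψ.

If G is a leaf power, colour it by depth modulo M and apply Lemmas 3.1(b) and 3.3.

Conversely, assign to each oriented edge the representative from condition 1. Around a triangle, the sum is divisible by M and has absolute value at most 3d, so it is zero. Splitting cycles along chords shows that the sum around every cycle is zero. Hence the colouring lifts to a height function h.

If Gʰ ≠ G, some nonadjacent pair has a binding path. By Lemma 3.2(a), some nonadjacent pair then has a flat binding path, contradicting condition 2. So G = Gʰ is a leaf power. Chordality is MSO-definable, so the claim gives the required sentence.

To express an edge modification problem, existentially quantify the endpoints of at most k pairs of the permitted kind, and substitute the modified adjacency relation. For Vertex Deletion, quantify at most k vertices and relativize the sentence to the others.

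Changing one adjacency or adding one vertex increases rank-width by at most one. By Lemma 2.1, yes-instances have rank-width at most d + 1 + k. Tool (A) completes the proof. ∎

## 4. A polynomial kernel for Completion

In this section ℓ is fixed and w = d + 1. We first find polynomially many vertices that contain the endpoints of some solution, if a solution exists. We then shrink the rest of the graph.

### 4.1 Minimal completions are described by colourings

For a graph G with a colouring c, let F(G,c) be the set of pairs satisfying ψ.

**Lemma 4.1.** Let G be chordal, and let H be an inclusion-minimal leaf power containing G on the same vertex set. Then H = G + F(G,c) for some colouring c.

*Proof.* Let h be the depth in a rooted model T of H, and let c = h mod M. By Lemma 3.1 and minimality, H = Gʰ. By Lemma 3.3, it suffices to show that every added edge uv has a flat binding path.

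Suppose uv has none, and put t = λ(uv). Lemma 3.2 gives a clique S of G that separates u from v and contains a vertex x of height greater than t + 3d. The subtree R of T spanned by S lies within distance d of x. All its nodes therefore have depth greater than t + 2d. Since u and v have depth at most t + d, both are at distance greater than d from R.

Take two copies of T and identify them along R. Place the component of G − S containing u in the first copy, and all other vertices in the second.

No distance decreases. Each edge of G has both ends in one copy, so it keeps its length. But now δ(u,v) > d. The new tree therefore models a leaf power containing G and properly contained in H, a contradiction. ∎

### 4.2 Holes

We use the forced-edge rule of Kaplan, Shamir and Tarjan [18]. For a nonedge yz, let A_{yz} be the set of vertices x such that y, x, z are consecutive on a hole. A common neighbour x belongs to A_{yz} exactly when y and z are connected in G − (N[x]∖{y,z}). So these sets are computable in polynomial time.

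If x ∈ A_{yz}, every chordal completion adds either yz or an edge at x. Otherwise, in the completed graph, x and a shortest y–z path through the remaining vertices of the hole would form a hole.

Thus, whenever |A_{yz}| > 2k, we add yz and decrease k by one, rejecting if k becomes negative. When this rule no longer applies, let **X** be the set of vertices on holes.

If F is a solution, every vertex of X is an endpoint of F or belongs to A_{yz} for some yz ∈ F. We may therefore reject unless

|X| ≤ 2k² + 2k.

**Lemma 4.2.** Every edge added by an inclusion-minimal chordal completion H of G has both endpoints in X.

*Proof.* Let v ∉ X, and take all neighbourhoods in G. For each component D of G − N[v], the set N(D) is a clique, since otherwise v lies on a hole.

The union of H[N[v]] and the graphs H[D ∪ N(D)] is obtained by gluing chordal graphs along cliques. It is chordal, contains G, and has no added edge at v. By minimality it equals H. ∎

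### 4.3 Restricting the endpoints

An *annotated instance* (G,C,k) requires every added edge to have both endpoints in C. Initially C = V(G).

**Lemma 4.3.** There is a polynomial p with the following property. Given an annotated instance, a set P ⊆ V(G)∖X, and a hierarchy on P whose clusters have cut-rank at most 6w in G, one can compute in polynomial time a set P′ ⊆ P of size at most p(k) such that removing P∖P′ from C preserves the answer.

*Proof.* By Theorem 1, there is an MSO sentence α expressing the following property of a coloured graph (G′,c) with a vertex set C: all pairs of F(G′,c) lie within C, and G′ + F(G′,c) is a leaf power. We use types of quantifier rank sufficient for α and ψ.

For each cluster Q, label its vertices by their neighbourhoods outside Q. This needs at most 2^{6w} labels. Regard G[Q] as carrying these labels and the predicate C. The *profile* of a colouring of Q records:

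- the type of the coloured graph;
- for each type with one distinguished vertex, or with an ordered pair of distinct distinguished vertices, the number of tuples realizing it, capped at 2k + 1.

There are (2k+2)^{O(1)} profiles.

By (B), the profiles of two sibling clusters determine the profile of their union. Indeed, cross edges and new labels are determined by the old labels, the new counts are sums of products of old counts, and capping respects these operations. Working up the hierarchy, we can therefore store one colouring for every attainable profile in polynomial time.

For each stored colouring of P, mark the vertices of all tuples whose type has at most 2k realizations. Let P′ be the set of marked vertices. Its size is bounded by a polynomial p(k).

Shrinking C cannot create a solution. For the other direction, let F be an inclusion-minimal solution. Choose a minimal chordal completion G₁ = G + F₁ with F₁ ⊆ F. By Lemma 4.2, F₁ has no endpoint in P. By Lemma 4.1, F∖F₁ = F(G₁,c) for some colouring c.

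Replace c on P by the stored colouring with the same profile, obtaining c′. The graphs G and G₁ agree on all pairs meeting P. So (B) shows that (G₁,c′) still satisfies α.

By (B) again, the number of ordered pairs satisfying ψ has the form

n₀ + Σ_θ n_θ N_θ.

Here N_θ counts the tuples of type θ in P. The nonnegative integers n₀ and n_θ depend only on the coloured exterior and the type of P, so they are the same for c and c′.

For c, this sum is at most 2k. Hence n_θ > 0 implies N_θ ≤ 2k, and then N_θ is the same for c′. It follows that |F(G₁,c′)| = |F∖F₁|, and that every endpoint of F(G₁,c′) in P is marked. Thus F₁ ∪ F(G₁,c′) solves the restricted instance. ∎

To find suitable sets P, we need a simple fact about hierarchies. A *piece* is a set A∖B, where A is a cluster and B is empty or a cluster contained in A. In a hierarchy of width w, pieces have cut-rank at most 2w.

**Lemma 4.4.**

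(a) If s ≥ 1 vertices are marked, the others can be partitioned into at most 2s pieces.

(b) A piece with at least b ≥ 1 vertices contains a piece with between b and 2b vertices.

*Proof.* (a) Take the union of the paths from the root to the marked leaves. Cut it just below each branching node, obtaining 2s − 1 downward paths. For each path, take its top cluster minus its bottom cluster.

(b) If the piece contains a cluster of size at least b, take a minimal such cluster. Otherwise, the piece is a union of clusters of size less than b hanging from a path. Take the shortest initial segment of this path whose hanging clusters have total size at least b. ∎

**Lemma 4.5.** Put s = 2k² + 4k + 1. If |C| > s + 2s·p(k), then in polynomial time one can either correctly reject or find a proper subset of C that gives an equivalent instance.

*Proof.* Suppose F is a solution. In a hierarchy of G + F of width at most w, mark X, the endpoints of F, and one arbitrary vertex. Lemma 4.4 gives an unmarked piece P₀ with |P₀ ∩ C| > p(k). Since F does not touch P₀, the graph G[P₀] is a leaf power and P₀ has cut-rank at most 2w in G.

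We find a suitable superset of P₀ by a closure argument of the kind used to find splits [7]. Let Z be the adjacency matrix of G over GF(2). Enumerate all pairs A, B of vertex sets of equal size at most 2w for which Z[A,B] is invertible, including the empty pair. For each pair, draw an arc u → v between distinct vertices whenever

Z[u,v] ≠ Z[u,B] · Z[A,B]⁻¹ · Z[A,v].

Call a set *closed* if no arc leaves it. Unions of closed sets are closed. Every closed set has cut-rank at most 2w, because its cut matrix has the displayed factorization.

Let R(u) be the closed set of vertices reachable from u, including u. Call u *good* if R(u) avoids X and induces a leaf power, which we can test by Theorem 1. List the good vertices as u₁, u₂, …, and put

Q_i = R(u₁) ∪ … ∪ R(u_i),  D_i = Q_i∖Q_{i−1},

where Q₀ = ∅. Let P be the union of the Q_i.

We have ρ(Q_i) ≤ 2w and ρ(D_i) ≤ 4w. Each nonempty G[D_i] is a leaf power, so (A) gives it a hierarchy of width at most 2w. The clusters of this hierarchy have cut-rank at most 2w + 4w in G. Joining these hierarchies in order gives a hierarchy on P to which Lemma 4.3 applies.

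For some choice of A and B, the matrix Z[A,B] is a largest invertible submatrix of the cut matrix of P₀. For this choice P₀ is closed, so all its vertices are good and P₀ ⊆ P. Lemma 4.3 then strictly shrinks C. If no choice shrinks C, we reject. ∎

### 4.4 Proof of Theorem 2

Apply Section 4.2, and then apply Lemma 4.5 repeatedly. We obtain |C| = k^{O(1)}.

The remaining step is a cut-rank version of protrusion replacement [3]. Consider graphs with 2^{2w} labels, and types of the quantifier rank of the sentence in Theorem 1. There is a constant b such that every realizable type has a representative with fewer than b vertices.

Suppose U ⊆ V(G)∖C satisfies b ≤ |U| ≤ 2b and ρ(U) ≤ 2w. Label U by its exterior neighbourhoods. Replace it by a smaller graph of the same type, attached according to the labels. By (B), for every set F of pairs within C, this preserves whether G + F is a leaf power. Apply this rule exhaustively, finding U by enumeration in polynomial time.

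If the resulting instance has a solution F, take a hierarchy of G + F of width at most w, and mark C and one arbitrary vertex. Unmarked pieces have the same cut-rank in G as in G + F. By Lemma 4.4(b), each has fewer than b vertices. We may therefore reject unless

|V(G)| ≤ (2b + 1)(|C| + 1).

Finally, replace every vertex outside C by 2k + 1 true twins and forget C. An annotated solution remains a solution, by closure under true twins. Conversely, a solution of size at most k leaves some copy of each replaced vertex untouched. Restricting to these copies and C gives an annotated solution.

We have obtained an equivalent ordinary instance of size k^{O(1)}. ∎

## 5. No polynomial kernel for Editing when ℓ ≥ 5

Fix d ≥ 3. Put **q = 2 if d is odd** and **q = 3 if d is even**.

The *clearance* μ(x) of a vertex in a model is its distance to the nearest other vertex. Propagating clearance constraints along a chain is an idea of Dupré la Tour, Lafond, Ndiaye and Vetta [12]. We build a chain that forces a large clearance in at least one of many attached gadgets. Each gadget can supply this clearance within budget exactly when a bin packing instance is solvable.

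### 5.1 Basic tools

A vertex *hangs at distance j from p* if it is placed at the end of a new path of length j attached at the node p.

**Gluing.** Suppose two graphs share only a vertex x, and have models in which the two clearances of x sum to more than d. Identifying the two positions of x gives a model of their union. Other clearances that were at most d are unchanged.

**Parity.** Two vertices at equal distance from a third are at even distance from each other.

**Four-point condition.** Tree metrics satisfy

δ(a,b) + δ(x,y) ≤ max{δ(a,x) + δ(b,y), δ(a,y) + δ(b,x)}.

Taking a and b to realize the diameter of a nonempty set K gives:

> **(D)** If x is within distance d of all of K and δ(x,y) > d, then diam(K ∪ {y}) > diam K.

**Rulers.** For 1 ≤ j ≤ d, the *ruler* R_j consists of two cliques y₁,…,y_{d−j} and y′₁,…,y′_{d−j}. Vertices y_a and y′_b are adjacent exactly when a + b ≤ d − j.

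If a nonempty clique K is completely joined to R_j, then diam K ≤ j in every model. To see this, add y₁, y₂, … to K in order. By (D), with witness y′_{d−j−i+1}, adding y_i increases the diameter. The final set is a clique, so its diameter is at most d.

Conversely, suppose K is placed within distance j/2 of a point c, which is a node for even j and an edge midpoint for odd j. Place y_i and y′_i at distance j/2 + i from c on two new paths. These paths start at c for even j, and at the two ends of its edge for odd j. This models K joined to R_j.

Let **B_j** be an edge xx′ completely joined to R_j, with root x. Every model has δ(x,x′) ≤ j. The placement above, with δ(x,x′) = j, has μ(x) = j.

**Gems.** A *gem* (t,u,v,o,s) consists of a triangle u, v, o, a vertex t adjacent to u and v, and a vertex s adjacent to u and o.

**Lemma 5.1.** In every model of a gem:

(a) 1 ≤ δ(u,v) < diam{u,v,o}, and δ(u,o) ≥ 1.

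(b) If δ(u,v) = 2 and δ(u,o) ≥ 2, then u lies on the v–o path. Consequently, every node within distance D of both v and o is within distance D − 2 of u.

(c) If d = 3 and δ(u,v) ≥ 2, then δ(u,o) = 1, and one of u, o is within distance 2 of s.

*Proof.* (a) Vertices that are not twins occupy different nodes. The strict inequality is (D) with witness t.

(b) Otherwise, the midpoint of u and v is an internal node of the u–o path. It is then within distance d − 1 of s, so δ(s,v) ≤ d, a contradiction. For the consequence, note that the path from any node to at least one of v, o passes through u.

(c) By (a), δ(u,v) = 2. If δ(u,o) ≥ 2, then (b) gives δ(v,o) ≥ 4, which is impossible. The last assertion follows by parity. ∎

We use three standard placements of the gem on an integer line. Put u at 0. Let t hang at distance d − 1 from −1, and let s hang at distance d − 1 from 1. The table gives the remaining positions and a designated *hub* node.

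| Placement | v | o | Hub | μ(t) | μ(o) | μ(v) | μ(s) |
|---|---|---|---|---|---|---|---|
| A | −2 | 1 | −1 | d | 1 | 2 | d−1 |
| B | −1 | 2 | 1 | d−1 | 2 | 1 | d |
| C | −2 | 2 | 0 | d | 2 | 2 | d |

Placements A and B are models for d ≥ 3, and C is a model for d ≥ 4. In all three, u, v, o are within distance 2 of the hub. The vertices t and s are at distance at least d − 1 from the hub, and at distance d in C.

### 5.2 The gate

Each vertex of a gate is *frozen*, *medium* or *light*. An edit is *admissible* if it changes a light–light or light–medium pair. Weights will later exclude all other edits.

**Lemma 5.2.** There is a graph Γ with medium terminals t, o and a frozen terminal z, in which t has exactly two neighbours, both frozen, and the following hold.

**(G1)** Consider a model of Γ after any admissible edits. If the two original neighbours of t are at distance d from t, then μ(o) ≤ 1 or some frozen vertex other than z is within distance q of z.

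**(G2)** There are models with the following values of (μ(t), μ(o), μ(z)):

- state A: (d, 1, q+1), without edits;
- state B: (d−1, 2, q+1), without edits;
- state C: (d, 2, q), after editing at most two light–medium pairs.

*Proof.* Unless stated otherwise, all vertices except t and o are frozen.

**Case d ≥ 5.** Start with a gem. Add z adjacent to u, v, o, and completely join the clique K = {u,v,o,z} to R_{q+2}. If d is even, also add a vertex e adjacent exactly to u, v, o.

The ruler forces diam K ≤ q + 2. Hence diam{u,v,o} ≤ 4. This is immediate for odd d, and follows from (D) with witness e for even d. Under the hypothesis of (G1), parity and Lemma 5.1(a) give δ(u,v) = 2. If μ(o) ≥ 2, Lemma 5.1(b) gives δ(z,u) ≤ q.

For (G2), start from placement A, B or C, with hub p. Let z hang at distance q from p, and let e, if present, hang at distance d − 2 from p. Centre the ruler at p if q = 2, and at the midpoint of the first edge towards z if q = 3.

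Every ruler vertex is at distance at least 3 from p and at least 5 from z. Thus t and s are at distance greater than d from all added vertices, and e is at distance greater than d from z and the ruler. The placements are therefore models, with the stated clearances.

**Case d = 4.** Start with a gem. Add x and x′ so that {u,v,o,x,x′} is a clique. Add z adjacent exactly to x and x′, and e adjacent exactly to x.

The hypothesis of (G1) again gives δ(u,v) = 2. If μ(o) ≥ 2, then x and x′ are within distance 2 of u. Suppose both are at distance 4 from z. Their mutual distance is even, and it is positive because of e. The four-point condition gives δ(z,u) + 2 ≤ 6, although z and u are nonadjacent. So one of x, x′ is within distance 3 of z.

For states A and B, extend the corresponding gem placement by a new neighbour p′ of the hub. Let x, x′, z hang at distances 1, 1, 3 from p′. For state C, put x, x′, z at distances 1, 2, 5 from the hub along one new path. In every state, let e hang at distance 4 from x. These models satisfy (G2).

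**Case d = 3.** First define a *switch* on x₀,…,x₇. For 1 ≤ i < j ≤ 7, join x_i to x_j when j − i ≤ 2. Join x₀ to x₂, x₃, x₄, x₅. The vertices x₀, x₂ are medium, x₅, x₆ are light, and the others are frozen.

*Claim.* After admissible edits, no model of the switch has μ(x₀) ≥ 2, μ(x₂) ≥ 2 and μ(x₇) ≥ 3.

Suppose one does. The edge x₅x₆ remains, since otherwise x₄x₅x₇x₆ is a hole. So (x₇,x₅,x₆,x₄,x₃) is a gem. Parity and Lemma 5.1 give δ(x₄,x₅) = 1.

The clique {x₀,x₂,x₃,x₄} is unchanged, and the neighbours of x₁ in it are exactly x₂ and x₃. By (D) and μ(x₂) ≥ 2, we have δ(x₂,x₃) = 2. Let p be their midpoint. Their common neighbours x₀, x₁, x₄ are within distance 2 of p.

Since x₀ and x₄ are nonadjacent to x₁, both are at distance exactly 2 from p. Since they are adjacent to each other, their paths to p use the same neighbour p′ of p. As μ(x₀) ≥ 2, neither x₃ nor x₅ is at p′. Hence δ(x₃,x₅) = 4, contradicting the edge x₃x₅. This proves the claim.

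The following table gives three placements of the switch on an integer line. An entry (i;j) means that the vertex hangs at distance j from position i.

| | x₀ | x₁ | x₂ | x₃ | x₄ | x₅ | x₆ | x₇ | μ(x₀), μ(x₂), μ(x₇) |
|---|---|---|---|---|---|---|---|---|---|
| A | (2;1) | −2 | 0 | 1 | 3 | 4 | 6 | (5;2) | 2, 1, 3 |
| B | (2;1) | (1;2) | 0 | 2 | 3 | 4 | 6 | (5;2) | 1, 2, 3 |
| C | (2;1) | (1;2) | 0 | (1;1) | (2;1) | 3 | 4 | 6 | 2, 2, 2 |

Placements A and B model the switch. Placement C models it with the light–medium edges x₂x₅ and x₀x₆ added.

To form Γ, add two gems (t′,u′,v′,o′,s′) and (t″,u″,v″,o″,s″), identifying s′ = x₀ and v″ = x₇. The terminals are t = t′, o = x₂ and z = s″. Admissible edits leave both gems unchanged.

Assume the hypothesis of (G1). By parity and Lemma 5.1, one of the frozen vertices u′, o′ is within distance 2 of x₀. It is nonadjacent to the rest of the switch, so x₀ has clearance at least 2 within the switch.

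If μ(o) ≥ 2, the claim gives another switch vertex within distance 2 of x₇ = v″. That vertex is nonadjacent to u″, so δ(u″,v″) ≥ 2. By Lemma 5.1(c), one of u″, o″ is within distance 2 of z. This proves (G1).

For (G2), glue placements of the first gem, the switch and the second gem. Use (A,A,B) for state A, (B,B,B) for state B, and (A,C,A) for state C. At each shared vertex the two clearances sum to 4. ∎

### 5.3 The packing gadget

We use the following problem, which is NP-hard by the strong NP-hardness of 3-Partition [16]. The input consists of positive integers a₁,…,a_n, m ≥ 2 and B, all in unary, with Σa_i = mB. The question is whether the items can be partitioned into m groups, each of sum B.

Put

S = mB,  γ = 3S²,  Δ = (mB² − Σa_i²)/2.

Then Δ is an integer and |Δ| < γ.

In a vertex-weighted graph, editing a pair costs the product of its weights. Suppose independent vertices of weights a_i are partitioned into m groups with sums S₁,…,S_m. Making every group a clique costs

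(ΣS_j² − Σa_i²)/2 ≥ Δ,  (1)

with equality exactly when every S_j equals B. A similar quadratic cost is used in [20] for Cluster Editing on cographs.

**Lemma 5.3.** From a packing instance one can construct in polynomial time a graph W and a polynomially bounded positive integer κ as follows. Some vertices of W, including a terminal z, are frozen. The others have polynomially bounded positive integer weights. Moreover:

**(P1)** W has a model with μ(z) = d − q.

**(P2)** The packing instance is solvable if and only if edits of total cost at most κ, touching no frozen vertex, can turn W into a graph having a model with μ(z) ≥ d − q + 1.

*Proof.* For both parities, W contains:

- a clique b₁,…,b_m, with each vertex of weight 2γ;
- vertices c₁,…,c_m of weight γ, with edges b_jc_j;
- independent *item vertices* of weights a₁,…,a_n, each adjacent to every b_j;
- a vertex g adjacent to every b_j;
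- the frozen terminal z, adjacent to all these vertices.

**Even case: d = 2r, with r ≥ 2.** Freeze g, and attach a frozen copy of B₂ with root g. Set

κ = (2m − 1)γS + Δ.

Since κ < γ², no pair among the b_j and c_j can be edited.

*Proof of (P1).* From a central node, let z hang at distance r − 2, each b_j at distance r − 1, and g and each item at distance r + 1. Let c_j hang at distance 3 from b_j. Then μ(z) = d − 3 and μ(g) = d − 1, so B₂ can be glued on.

*From a packing to an edit.* From a central node, let z hang at distance r − 1, and let g and each b_j hang at distance r. Put c_j and all items of group j at one new neighbour of b_j. Then μ(z) = μ(g) = d − 1, so again B₂ can be glued on.

Each item loses its edges to m − 1 of the b_j and gains an edge to one c_j. Each group becomes a clique. The total cost is κ.

*From an edit to a packing.* Root a model with μ(z) ≥ d − 2 at z, and consider only the neighbours of z. Their depths are d − 2, d − 1 or d. If two of them are adjacent and not both at depth d − 2, they have the same ancestor at depth r − 1.

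The copy of B₂ has a nonneighbour of z within distance 2 of g, so g has depth at least d − 1. Let y be its ancestor at depth r − 1. All b_j lie below y. Neighbours of z below y are at distance r − 1, r or r + 1 from y.

Suppose some b_i is at distance r − 1 from y, and take j ≠ i. If c_j is below y, then δ(b_i,c_j) ≤ d. If it is not, then δ(b_i,c_j) ≤ δ(b_j,c_j) ≤ d. Both conclusions are impossible.

Thus every b_j has depth at least d − 1. Consequently all c_j, and all items adjacent to some b_j, lie below y.

A vertex at distance r − 1 below y would be adjacent to all other neighbours of z below y. Since g is nonadjacent to every c_j and every item, there is no such vertex. Call the vertices below y *inner* or *outer* according as their distance from y is r or r + 1. Two of them are adjacent exactly when both are inner or they lie in the same branch at y.

At most one c_j is inner, so some c_j is outer. Its branch contains b_j but not g. Since g is adjacent to b_j, the vertex g is inner. Therefore all c_j and all items below y are outer. Each pair b_j, c_j lies in one branch, and these m branches are distinct.

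An item of weight a adjacent to b_j must lie in the branch of b_j. It is then adjacent to c_j, to every other item in that branch, and to no other b_i. Its edits towards the b's and c's cost (2m − 1)γa. An item adjacent to no b_j instead costs at least 2mγa.

Since Δ < γ, the budget forces every item into one of the m branches. By (1), these branches give a solution of the packing instance.

**Odd case: d = 2r + 1, with r ≥ 1.** Join g to all items. Add frozen vertices f₁, f₂, each adjacent exactly to z and g. For each j, add a frozen vertex e_j adjacent exactly to b_j and c_j. Put

E = 2γ²m(m − 1) + 2γmS,  κ₀ = E − γS + Δ.

Give g weight ω = κ₀ + 1, and set κ = ωmγ + κ₀.

*Proof of (P1).* From a central node, let z hang at distance r − 1, let g and each b_j hang at distance r, and let each item hang at distance r + 1. Extend the path of b_j, and put c_j and e_j on it at distances 2 and 3 beyond b_j. Let f₁ and f₂ hang at distance r + 1 from the first node after the centre on the path to g. This is a model with μ(z) = d − 2.

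*An auxiliary problem.* Consider editing the graph induced by the b's, c's and items into disjoint cliques, keeping each *bin* {b_j,c_j} together. Separating all bins and items from one another costs E. Relative to this, putting two of them in the same clique changes the cost by

- +γ² for two bins;
- −γa for a bin and an item of weight a;
- +aa′ for two items of weights a and a′.

If two bins share a clique, the cost is at least E + γ² − γmS > κ₀. Otherwise, if some item is not with a bin, the cost is at least E − γS + γ > κ₀. By (1), cost at most κ₀ is therefore attainable exactly when the packing instance is solvable.

*From a packing to an edit.* Form these cliques and add every edge gc_j, at total cost κ.

From a central node, let z and g hang at distance r, and let f₁ and f₂ hang at distance r + 1. For each j, attach a new path of length r and give its end two children. Put b_j and c_j at one child, and the items of group j at the other. Let e_j hang at distance d from b_j. This models the edited graph with μ(z) = d − 1.

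*From an edit to a packing.* Root a model with μ(z) ≥ d − 1 at z. Call its neighbours *inner* at depth d − 1 and *outer* at depth d. Partition them into classes according to their ancestor at depth r.

There are no edges between classes. An inner vertex is adjacent to its whole class. Two outer vertices are adjacent exactly when they have the same ancestor at depth r + 1, so the outer vertices induce disjoint cliques.

The induced path f₁–g–f₂ lies in one class. Hence f₁ and f₂ are outer, and g is inner. Every b_j, c_j or item in this class is nonadjacent to f₁, so it is outer.

The edge b_jc_j remains, since otherwise z, b_j, e_j, c_j form a hole. Thus each bin lies in one class. A bin in the class of g costs ωγ for adding gc_j. A bin outside it costs 2ωγ for deleting gb_j. An item outside it costs at least ω.

Since κ₀ < ω, all bins and items lie in the class of g. They induce disjoint cliques, with each bin intact, and the edits among them cost at most κ₀. By the auxiliary problem, the packing instance is solvable. ∎

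### 5.4 Proof of Theorem 3

Polynomially bounded weights can be removed by replacing each vertex of weight a by a true twins; compare the critical-clique lemma of [2]. A weighted solution lifts at the same cost. Conversely, given an unweighted solution, choose one representative of each original vertex independently and uniformly. The representatives induce a leaf power, and the expected weighted cost of the corresponding edit is at most the size of the given solution. It therefore suffices to construct a weighted instance.

Take packing instances I₁,…,I_τ whose gadgets W₁,…,W_τ have the same value κ. Set

L = 2κ + 5,  N = L(κ + 2),  k = L²κ + 2N.

Since 2N < L²,

k < L²(κ + 1) < N².  (2)

Take gates Γ₁,…,Γ_τ with terminals t_i, o_i, z_i, and assemble them as follows:

1. Identify o_i with t_{i+1} for i < τ.
2. Attach B₁ with root t₁, and B_{d−1} with root o_τ. Freeze their other vertices.
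3. Identify z_i with the terminal of W_i.

Give frozen vertices weight k + 1, medium vertices weight N, and light vertices weight 1. Multiply the weights of the nonfrozen vertices of each W_i by L.

The construction takes polynomial time, and k is polynomial in the largest instance size. We show that the resulting graph can be edited into a leaf power at cost at most k if and only if some I_i is solvable.

**Suppose I_i is solvable.** Put the gates before Γ_i in state A, put Γ_i in state C, and put the later gates in state B. Edit W_i using (P2), and use (P1) for every other W_j. The cost is at most 2N + L²κ = k.

At each junction of the chain, including its two ends, the clearances are 1 and d, or 2 and d − 1. At z_j for j ≠ i, they are q + 1 and d − q. At z_i, they are q and at least d − q + 1. Every sum exceeds d, so the models glue to a model of the edited graph.

**Suppose there is an edit of cost at most k.** Fix a model of the result. No frozen vertex is touched. By (2), all edits within a gate are admissible.

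Assume that no z_i is within distance q of another frozen vertex of Γ_i. The copy of B₁ supplies a vertex outside Γ₁ within distance 1 of t₁.

Whenever a vertex outside Γ_i is within distance 1 of t_i, it is nonadjacent to the two frozen neighbours of t_i in Γ_i. These neighbours must therefore be at distance exactly d from t_i. By (G1), another vertex of Γ_i is within distance 1 of o_i.

By induction, another vertex of Γ_τ is within distance 1 of o_τ. But B_{d−1} has a frozen nonroot vertex within distance d − 1 of o_τ. These two vertices would be adjacent, a contradiction.

Hence some z_i is within distance q of another frozen vertex of Γ_i. That vertex is nonadjacent to all of W_i − z_i. So z_i has clearance at least d − q + 1 in the induced model of the edited W_i. By (2), the edits within W_i have unscaled cost at most κ. Property (P2) shows that I_i is solvable.

This is an OR-cross-composition, and (C) proves the theorem. ∎
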